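\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Proposition}{Proposition}
\newtheorem{Definition}{Definition}
\theoremstyle{definition}
\newtheorem{Example}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bR}{\mathbf{R}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Op}{Op}

\begin{document}

\title[Sharp inverse theorems via Gaussian combs]{Sharp inverse theorems for the Hausdorff-Young and Lieb inequalities via Gaussian combs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
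We determine how far from the optimal constant the Hausdorff-Young inequality and Lieb's inequality for the ambiguity function on $\R^d$ still detect Gaussians. In both cases the threshold is the optimal constant of dimension $d+1$. More generally, a function which beats the constant of dimension $d+k+1$ correlates with a Gaussian comb of rank at most $k$, and all these thresholds are sharp. The proofs rest on a description of the loss of compactness for functions which are concentrated, together with their Fourier transforms, on arbitrary sets of bounded measure. This description also yields the structure of the functions which saturate the unweighted Cowling-Price inequality up to a constant.
\end{abstract}

\maketitle

\section{Introduction}

Two of the strongest forms of the uncertainty principle involve no weights at all. They restrict the size of the sets on which a function can be concentrated, whatever the shape of these sets. The first is the sharp Hausdorff-Young inequality \cite{Babenko,Beckner}.

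\begin{Theorem}[Babenko-Beckner]\label{TheoremBeckner}
Let $1<p<2$ and $C_p=\big(p^{1/p}/(p')^{1/p'}\big)^{1/2}<1$. Then
\begin{equation}\label{eqHY}
\|\widehat f\|_{L^{p'}(\R^d)}\le C_p^d\,\|f\|_{L^p(\R^d)},
\end{equation}
with equality for $f(x)=e^{-\pi|x|^2}$.
\end{Theorem}

The second one concerns the ambiguity function
\begin{equation}\label{eqAmbiguity}
A(f,g)(x,\omega)=\int_{\R^d}f\Big(t+\frac x2\Big)\overline{g\Big(t-\frac x2\Big)}e^{-2\pi i\omega\cdot t}dt,
\end{equation}
whose $L^p$ norm is the norm of $f$ in the modulation space $M^p(\R^d)$ with window $g$. It is due to Lieb \cite{Lieb}; see \cite{Grochenig,DLP} for $d>1$.

\begin{Theorem}[Lieb]\label{TheoremLieb}
If $\|f\|_{L^2(\R^d)}=\|g\|_{L^2(\R^d)}=1$, then
\begin{equation}\label{eqLieb}
\int_{\R^{2d}}|A(f,g)|^p\le\Big(\frac2p\Big)^d\qquad(2\le p<\infty),
\end{equation}
and the reverse inequality holds for $1\le p\le2$. There is equality when $f=g$ is a Gaussian.
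\end{Theorem}

Dias, Luef and Prata \cite{DLP} extended the reverse inequality to mixed norms and used it in a variational study of the Cowling-Price inequality \cite{Cowling},
\begin{equation}\label{eqCP}
\|\,|x|^af\|_{L^p(\R^d)}+\|\,|\omega|^b\widehat f\|_{L^q(\R^d)}\ge K\|f\|_{L^2(\R^d)},
\end{equation}
and of its analogues on modulation spaces. In that setting the weights provide compactness, through an embedding theorem of Galperin and Gr\"ochenig \cite{GG}. Compactness is lost in (\ref{eqHY}), in (\ref{eqLieb}), and in (\ref{eqCP}) with $a=b=0$, and the symmetries of these inequalities do not account for the whole loss. The functions
\begin{equation}\label{eqComb}
f_n(x)=\sum_{m\in\Z}e^{-\pi n^2(x-m)^2-\pi m^2/n^2},\qquad x\in\R,
\end{equation}
known in physics as approximate Gottesman-Kitaev-Preskill states \cite{GKP}, become orthogonal to all Gaussians as $n\to\infty$. Nevertheless, in the three inequalities they behave like a Gaussian on $\R^2$.

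Close to the optimal constant this phenomenon is absent \cite{Christ}.

\begin{Theorem}[Christ]
Let $1<p<2$ and $\varepsilon>0$. There is $\delta>0$ such that every $f$ with $\|f\|_{L^p(\R^d)}=1$ and $\|\widehat f\|_{L^{p'}(\R^d)}\ge(1-\delta)C_p^d$ is within distance $\varepsilon$ of a Gaussian in $L^p(\R^d)$.
\end{Theorem}

At the other end of the range, Christ showed that if the ratio of the two norms is merely bounded below, then a part of the mass of $f$ lies on a generalized arithmetic progression of bounded rank.

Our purpose is to cover the entire range with sharp constants. A Gaussian comb of rank $k$ is obtained by summing a Gaussian on $\R^d\times\R^k$ over $\Z^k$, as in (\ref{eqComb}). Combs of rank zero are just Gaussians. We shall prove (Theorem \ref{TheoremInverseHY}) that for every $k\ge0$ and $\varepsilon>0$ there is $\delta>0$ such that
\begin{equation}\label{eqMain}
\|\widehat f\|_{p'}\ge\big(C_p^{d+k+1}+\varepsilon\big)\|f\|_p\quad\Longrightarrow\quad|(f,G)|\ge\delta\|f\|_p\|G\|_{p'}
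\end{equation}
for some Gaussian comb $G$ of rank at most $k$. The same holds for Lieb's inequality and for its reverse, with the threshold $(2/p)^{d+k+1}$ and with combs built from complex Gaussians (Theorem \ref{TheoremInverseLieb}). None of these thresholds can be improved. In particular, both inequalities force a correlation with a Gaussian exactly until one reaches the optimal constant of the next dimension.

The closest precedent is a theorem of Eisner and Tao \cite{ET}. A function on a discrete interval which is bounded by $1$, and whose Gowers $U^3$ norm exceeds $2^{-1/8}$ by a fixed amount, correlates with a quadratic phase. The number $2^{-1/8}$ comes from (\ref{eqLieb}) with $d=1$ and $p=4$, and the idea that a sharp Euclidean constant acts as a threshold is theirs. For sumsets, the role of (\ref{eqMain}) is played by the Freiman-Bilu theorem \cite{Bilu,GT,Manners} and by its version in $\R^d$ due to van Hintum and Keevash \cite{vHK}, where the thresholds are the Brunn-Minkowski constants $2^{d+k+1}$.

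The strategy is that of concentration-compactness \cite{Lions}, which has been applied to the ambiguity function, with respect to time-frequency shifts, in \cite{NRT}. Here the profiles of a sequence of functions on $\R^d$ are allowed to live on spaces $\R^{d+k}$ of higher dimension. We show in Theorem \ref{TheoremStructure} that such profiles account for all simultaneous concentration of a function and its Fourier transform. As in \cite{Christ}, the combinatorial input consists of the theorems of Balog-Szemer\'edi-Gowers and Freiman. We then apply (\ref{eqHY}) or (\ref{eqLieb}) to each profile in its own dimension, and add up the contributions without losing a constant. Since the argument is by compactness, it gives no explicit value for $\delta$.

Theorem \ref{TheoremStructure} also provides a substitute for the compact embedding when $a=b=0$ in (\ref{eqCP}), see Corollary \ref{CorollaryCP}. We do not decide whether the optimal constant is attained in that case.

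\section*{Notation}

We write $\|\cdot\|_p$ for Lebesgue norms, $p'$ for the dual exponent, $(f,g)=\int f\overline g$ and $e(t)=e^{2\pi it}$. The Fourier transform is $\F f(\omega)=\widehat f(\omega)=\int f(x)e(-x\cdot\omega)dx$. Translations and modulations are $T_af(x)=f(x-a)$ and $M_bf(x)=e(b\cdot x)f(x)$. In any dimension, $\gamma(u)=e^{-\pi|u|^2}$, and $B_R$ is the closed ball of radius $R$ about the origin.

The class $\mathcal C$ consists of the bounded Borel functions which are continuous almost everywhere and decay faster than any power. It contains the Schwartz class $\mathcal S$ and the step functions, that is, the finite combinations of indicators of dyadic cubes. The inverse transpose of a matrix $L$ is denoted by $L^*$. The constants implicit in $\lesssim$ and $\asymp$ never depend on the index $n$ of a sequence.

\section{Gaussian combs}

Let $k\ge0$, $D=d+k$ and $L\in GL(D,\R)$. For a function $\varphi$ on $\R^D=\R^d\times\R^k$ we put
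\begin{gather*}
\Theta_L\varphi(x)=\sum_{m\in\Z^k}\varphi(L(x,m)),\qquad s(L)=\min_{m\in\Z^k\setminus\{0\}}|L(0,m)|,\\
P_L(R)=\{x\in\R^d:\ |L(x,m)|\le R\text{ for some }m\in\Z^k\},
\end{gather*}
with $s(L)=\infty$ if $k=0$. If $L$ is the identity we write $\Theta$. For $\varphi\in\mathcal S$, Poisson summation in $m$ gives
\begin{equation}\label{eqPoisson}
\widehat{\Theta_L\varphi}=\frac{\Theta_{L^*}\widehat\varphi}{|\det L|},\qquad\int_{\R^d}\Theta_L\varphi=\frac1{|\det L|}\sum_{\mu\in\Z^k}\widehat\varphi(L^*(0,\mu)).
\end{equation}

\begin{Definition}\label{DefinitionComb}
A Gaussian comb of rank $k$ on $\R^d$ is a function
$$G(x)=(M_bT_a\Theta_L\gamma)(tx),$$
where $a,b\in\R^d$, $t>0$, and $L\in GL(d+k,\R)$ satisfies $|\det L|=1$, $s(L)\ge1$ and $s(L^*)\ge1$.
\end{Definition}

The last two conditions keep the teeth of $G$ and of $\widehat G$ apart.

\begin{Lemma}\label{LemmaUniform}
Let $|\det L|=1$ and $s(L),s(L^*)\ge c>0$. Then, for $1\le r\le\infty$,
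$$\|\Theta_L\varphi\|_r\le C(c,D)\sup_u(1+|u|)^{D+1}|\varphi(u)|.$$
In particular $\|\Theta_L(\varphi1_{\R^D\setminus B_R})\|_r\lesssim1/R$ for $\varphi\in\mathcal C$. Moreover, $\|\Theta_L\gamma\|_r\asymp1$.
\end{Lemma}

\begin{proof}
For fixed $x$ the points $L(x,m)$ are $c$-separated, which settles $r=\infty$. By (\ref{eqPoisson}), $\int\Theta_L(T_u\gamma)\le\sum_\mu\gamma(L^*(0,\mu))\le C$ for all $u$. Hence $\int\Theta_L1_B\le C$ for every unit ball $B$, which settles $r=1$. The other exponents follow. Finally, for $r<\infty$ we have $\int(\Theta_L\gamma)^r\ge\int\Theta_L(\gamma^r)\ge\int\gamma^r$ by (\ref{eqPoisson}), while $\Theta_L\gamma(0)\ge1$.
\end{proof}

To avoid repeated extraction of subsequences, we fix a nonprincipal ultrafilter on $\mathbb N$. All limits in $n$ are taken along it. An assertion about the terms of a sequence is meant to hold for a set of indices in the ultrafilter, and the index $n$ is usually omitted. A sequence of sets is \emph{null} if the limit of its measures is zero.

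Let $\bH=\bH(\R^d)$ be the Hilbert space of bounded sequences in $L^2(\R^d)$, with inner product $(u,v)=\lim(u_n,v_n)$, modulo sequences of norm zero. The Fourier transform acts on $\bH$ term by term. So do $T_a$ and $M_b$, for $a,b$ in the group $\bG$ of all sequences in $\R^d$.

\begin{Definition}
A chart of rank $k$ on $\R^d$ is a sequence $L=(L_n)$ in $GL(d+k,\R)$ such that
$$|\det L_n|=1,\qquad\lim s(L_n)=\lim s(L_n^*)=\infty.$$
The sequences of sets $a+P_L(R)$, with $a\in\bG$ and $R>0$ fixed, are the cells of $L$.
\end{Definition}

Charts of every rank exist, see Example \ref{ExampleSharp}.

\begin{Lemma}\label{LemmaChart}
Let $L$ be a chart and $\varphi\in\mathcal C(\R^D)$. Then
$$\lim\int\Theta_L\varphi=\int\varphi,\qquad\lim\|\Theta_L\varphi\|_r=\|\varphi\|_r\quad(1\le r<\infty).$$
Furthermore, $\lim|P_L(R)|=|B_R|$, and every point of $\R^D$ is a limit of points of $L_n(\R^d\times\Z^k)$.
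\end{Lemma}

\begin{proof}
For $\varphi\in\mathcal S$ the first formula follows from (\ref{eqPoisson}), because $s(L^*)\to\infty$. A real, compactly supported $\varphi\in\mathcal C$ is Riemann integrable, so it can be squeezed between Schwartz functions with nearly the same integral. If $\varphi$ has compact support, then $\Theta_L\varphi(x)$ has at most one nonzero term, since $s(L)\to\infty$. Thus $|\Theta_L\varphi|^r=\Theta_L|\varphi|^r$, and the second formula follows from the first. Lemma \ref{LemmaUniform} removes the assumption on the support. For the last two claims, take indicators of balls.
\end{proof}

Consequently $\Theta_L$ extends to an isometry $U_L:L^2(\R^D)\to\bH$, and $\F U_L=U_{L^*}\F$. Let $\bG_L$ be the subgroup of those $a\in\bG$ which lie in $P_L(R)$ for some $R$. If $a\in\bG_L$, with $L(a,m)$ bounded, then
\begin{equation}\label{eqTranslation}
T_aU_L=U_LT_u,\qquad u=\lim L(a,m),
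\end{equation}
and every $u\in\R^D$ occurs. If $a\notin\bG_L$, the cells $P_L(R)$ and $a+P_L(R)$ are disjoint for every $R$. The same remarks apply to modulations, with $\bG_{L^*}$ in place of $\bG_L$, because
\begin{equation}\label{eqFourierPacket}
\F M_bT_aU_L=e(a\cdot b)M_{-a}T_bU_{L^*}\F.
\end{equation}
It follows that the range of $M_bT_aU_L$ depends only on the cosets of $a$ and $b$, and that different pairs of cosets give orthogonal ranges. We define
\begin{equation}\label{eqHL}
\bH_L=\bigoplus_{a\in\bG/\bG_L}\ \bigoplus_{b\in\bG/\bG_{L^*}}M_bT_aU_L\big(L^2(\R^D)\big),
\end{equation}
where representatives of the cosets are understood. Then $\F\bH_L=\bH_{L^*}$. Since the translates of $\gamma$ span $L^2(\R^D)$, the space $\bH_L$ is the closed span of the sequences of Gaussian combs $M_bT_a\Theta_L\gamma$, with $a,b\in\bG$.

We call a sequence of functions \emph{flat} if it is uniformly bounded and its supports have bounded measure. Let $\bT\subset\bH$ be the closure of the space of flat sequences. Let $\bX_L\subset\bT$ be the closed span of the flat sequences which are supported in a cell of $L$.

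\begin{Lemma}\label{LemmaLocal}
If $w\in\bX_L$ and $w\perp\bH_L$, then $\F w\perp\bT$. Moreover, $\bH_L=\bX_L\cap\F^{-1}\bT$.
\end{Lemma}

\begin{proof}
Let $Q=a+P_L(R)$. For every $b\in\bG$,
$$\lim\widehat{1_Qw}(b)=(w,M_bT_aU_L1_{B_R})=0.$$
Since $b$ is an arbitrary sequence, $\lim\|\widehat{1_Qw}\|_\infty=0$. Flat sequences are bounded in $L^1$, so $\F(1_Qw)\perp\bT$. Any finite union of cells of $L$ is contained in a finite disjoint union of such cells. Hence $w$ is a limit of finite sums of vectors $1_Qw$, and $\F w\perp\bT$.

The inclusion $\bH_L\subset\bX_L\cap\F^{-1}\bT$ is clear from the definitions and $\F\bH_L=\bH_{L^*}$. By the first part, a vector of the larger space which is orthogonal to $\bH_L$ vanishes.
\end{proof}

We write $L\sim L'$ if some cell of $L$ and some cell of $L'$ have an intersection which is not null.

\begin{Lemma}\label{LemmaDichotomy}
If $L\sim L'$, then each cell of either chart is covered by finitely many cells of the other, so that $\bX_L=\bX_{L'}$ and $\bH_L=\bH_{L'}$. Otherwise $\bX_L\perp\bX_{L'}$. In particular, $\sim$ is an equivalence relation, and $L\sim L'$ if and only if $L^*\sim L'^*$.
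\end{Lemma}

\begin{proof}
We use Ruzsa's covering argument \cite{TV}. Let $X$ be a non-null intersection of a translate of $P_L(R)$ with a cell of $L'$, and let $Q$ be any cell of $L'$. Choose a maximal family of points $x_i\in Q$ for which the sets $x_i+X$ are disjoint. These sets lie in a single cell of $L'$, so their number is bounded. By maximality,
$$Q\subset\bigcup_i(x_i+X-X)\subset\bigcup_i(x_i+P_L(2R)).$$
The remaining assertions follow from Lemma \ref{LemmaLocal} and $\F\bH_L=\bH_{L^*}$.
\end{proof}

\section{Concentration-compactness for the Fourier transform}

Let $\mathfrak L$ be any set of representatives for the equivalence classes of charts, and let $\bK=\bigoplus_{L\in\mathfrak L}\bH_L$.

\begin{Theorem}\label{TheoremStructure}
If $u\in\bT$ and $u\perp\bK$, then $\F u\perp\bT$. Consequently,
$$\bT\cap\F^{-1}\bT=\bK.$$
\end{Theorem}

A first application concerns (\ref{eqCP}) with $a=b=0$.

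\begin{Corollary}\label{CorollaryCP}
Let $0<p,q<2$ and $K,\varepsilon>0$. There is $N$ such that every $f\in L^2(\R^d)$ with $\|f\|_2=1$ and $\|f\|_p+\|\widehat f\|_q\le K$ is within distance $\varepsilon$, in $L^2(\R^d)$, of a linear combination of $N$ Gaussian combs of rank at most $N$.
\end{Corollary}

\begin{proof}
Suppose that $f_n$ is a counterexample for $N=n$. We have $\int_{|f|<1/M}|f|^2\le M^{p-2}K^p$. The part of $\widehat f$ where $|\widehat f|>\eta$ has $L^1$ norm at most $1/\eta$, and the remaining part has $L^2$ norm $\lesssim\eta^{1-q/2}$. The set $\{|f|>M\}$ has measure at most $M^{-2}$. So the $L^2$ norm of $f$ on it is $\lesssim(M\eta)^{-1}+\eta^{1-q/2}$. Therefore $f\in\bT$, and in the same way $\F f\in\bT$. By Theorem \ref{TheoremStructure}, $f$ lies in the closed span of the sequences $M_bT_a\Theta_L\gamma$. This contradicts the choice of $f_n$.
\end{proof}

\subsection{Some results in additive combinatorics}

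We need the following standard theorem, see \cite[Chapters 2 and 5]{TV}.

\begin{Theorem}[Balog-Szemer\'edi-Gowers, Freiman]\label{TheoremFreiman}
For every $K$ there is $C$ with the following property. Let $E$ be a finite subset of a torsion-free abelian group, in which the equation $x_1+x_2=x_3+x_4$ has at least $(\#E)^3/K$ solutions. Then at least $\#E/C$ of its elements lie in a progression
$$\Big\{a+\sum_{i=1}^km_iv_i:\ m_i\in\Z,\ |m_i|\le N_i\Big\}$$
with $k\le C$, $N_i\ge1$ and $N_1\cdots N_k\le C\,\#E$.
\end{Theorem}

The next lemma turns a progression into a chart. A related separation procedure appears in \cite{vHK}.

\begin{Lemma}\label{LemmaReduction}
Let $L$ be a sequence in $GL(d+k,\R)$ with $\lim|P_L(R)|<\infty$ for all $R$. Then either all the $P_L(R)$ are null, or there is a chart $L'$ of rank at most $k$ such that each $P_L(R)$ is covered by finitely many cells of $L'$.

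If in addition $\lim s(L)=\infty$, then $L'$ can be chosen so that $|L'(x,m)|=t|L(x,Em)|$, where $E$ is a sequence of integer matrices and $0<\lim t<\infty$.
\end{Lemma}

\begin{proof}
We argue by induction on $k$, and distinguish three cases. Only the third one occurs for $k=0$.

Suppose that $s(L)$ is bounded. After a change of basis of $\Z^k$, the vector $v=L(0,e_k)$ is bounded. Let $L^1(x,m')$ be the orthogonal projection of $L(x,m',0)$ onto $v^\perp\cong\R^{D-1}$. Then
$$P_L(R)\subset P_{L^1}(R)\subset P_L(R+|v|),$$
and the induction hypothesis applies to $L^1$.

Suppose that $s(L^*)$ is bounded. After a change of basis, $w=L^*(0,e_k)$ is bounded. Since $m_k=w\cdot L(x,m)$, the condition $|L(x,m)|\le R$ leaves boundedly many values for $m_k$. Put $L^1(x,m')=L(x,m',0)\in w^\perp\cong\R^{D-1}$. Two points of $P_L(R)$ with the same $m_k$ differ by an element of $P_{L^1}(2R)$. Also $P_{L^1}(R)\subset P_L(R)$. Again the induction hypothesis applies to $L^1$.

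Finally, let $s(L)$ and $s(L^*)$ tend to infinity. The proof of Lemma \ref{LemmaChart} gives $\lim|\det L|\,|P_L(R)|=|B_R|$. Thus $\lim|\det L|>0$. If this limit is infinite, the $P_L(R)$ are null. If it is finite, we take $L'=|\det L|^{-1/D}L$.

In the second case $s(L^1)\ge s(L)$. So the first case never arises when $\lim s(L)=\infty$, which proves the last assertion.
\end{proof}

\begin{Lemma}\label{LemmaEnergy}
Let $Y$ be a sequence of subsets of $\R^d$ of bounded measure, with $\lim\|1_Y*1_Y\|_2>0$. Then the intersection of $Y$ with some cell of some chart is not null.
\end{Lemma}

\begin{proof}
After a null modification, $Y=E+[0,h)^d$, where $h=h_n>0$ and $E\subset h\Z^d$ is finite. We have $h^d\#E\asymp1$. The number of solutions of $x_1+x_2=x_3+x_4$ in $E$ is $\gtrsim h^{-3d}\|1_Y*1_Y\|_2^2\gtrsim(\#E)^3$. With the data of Theorem \ref{TheoremFreiman}, define
$$L(x,m)=\Big(\frac1h\Big(x-\sum_im_iv_i\Big),\frac{m_1}{N_1},\dots,\frac{m_k}{N_k}\Big).$$
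Then $|P_L(R)|\le(2Rh)^d\prod_i(2RN_i+1)$ is bounded for each $R$, and $Y\cap(a+P_L(\sqrt{d+k}))$ is not null. Lemma \ref{LemmaReduction} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{TheoremStructure}}

By Lemma \ref{LemmaDichotomy} we may write $u=u_0+\sum_Lu_L$, where $u_L\in\bX_L$ and $u_0\in\bT$ is orthogonal to every $\bX_L$. Since $u_L\perp\bH_L$, Lemma \ref{LemmaLocal} gives $\F u_L\perp\bT$.

It remains to treat $u_0$. For any cell $Q$ we have $\|1_Qu_0\|^2=(u_0,1_Qu_0)=0$. So the sets $Y=\{1/M\le|u_0|\le M\}$, which have bounded measure, meet every cell in a null set. By Lemma \ref{LemmaEnergy},
$$\lim\|\widehat{1_Yu_0}\|_4^2\le M^2\lim\|1_Y*1_Y\|_2=0.$$
Flat sequences are bounded in $L^{4/3}$, and thus $\F(1_Yu_0)\perp\bT$.

Moreover, $1_Yu_0\to u_0$ in $\bH$ as $M\to\infty$. Indeed, let $v$ be flat with $\|u_0-v\|<\eta$. For large $M$ we have $|u_0|\le2|u_0-v|$ on $\{|u_0|>M\}$, and the norm of $u_0$ on $\{|u_0|<1/M\}$ is at most $\eta+O(1/M)$. This proves that $\F u_0\perp\bT$, and hence the first assertion. The second one follows from it and from the inclusion $\bK\subset\bT\cap\F^{-1}\bT$. \qed

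\section{An inverse theorem for the Hausdorff-Young inequality}

\begin{Theorem}\label{TheoremInverseHY}
Let $d\ge1$, $k\ge0$, $1<p<2$ and $\varepsilon>0$. There is $\delta>0$ such that, whenever $f\in L^p(\R^d)$ and
\begin{equation}\label{eqHypothesisHY}
\|\widehat f\|_{p'}\ge\big(C_p^{d+k+1}+\varepsilon\big)\|f\|_p,
\end{equation}
there is a Gaussian comb $G$ of rank at most $k$ with $|(f,G)|\ge\delta\|f\|_p\|G\|_{p'}$. The statement is false if $C_p^{d+k+1}$ is replaced by a smaller number.
\end{Theorem}

The last assertion is proved in Section \ref{SectionSharp}.

\subsection{Estimates for the profiles}

Let $u$ be a sequence which is bounded in $L^p(\R^d)$ for some $1<p\le2$, and let $L$ be a chart. By Lemma \ref{LemmaChart}, the formula
$$(u_{L,a,b},\varphi)=\lim(u,M_bT_a\Theta_L\varphi),\qquad\varphi\in\mathcal C,$$
defines functions $u_{L,a,b}\in L^p(\R^D)$, the \emph{profiles} of $u$. For $u\in\bH$ they are the components of $u$ in (\ref{eqHL}). We measure them by the mixed norm
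$$N_L(u)=\Big(\sum_{a\in\bG/\bG_L}\Big(\sum_{b\in\bG/\bG_{L^*}}\|u_{L,a,b}\|_p^{p'}\Big)^{p/p'}\Big)^{1/p}.$$
For flat $u$ we also allow $p=1$, with a supremum over $b$.

\begin{Lemma}\label{LemmaBessel}
\begin{enumerate}
\item Let $2\le q<\infty$ and $\varphi_1,\dots,\varphi_N\in\mathcal C$. If $b_1,\dots,b_N$ are distinct modulo $\bG_{L^*}$, then
$$\lim\Big\|\sum_jM_{b_j}\Theta_L\varphi_j\Big\|_q\le\Big(\sum_j\|\varphi_j\|_q^{q'}\Big)^{1/q'}.$$
For step functions this also holds when $q=\infty$.
\item Let $1\le p\le2$. Let $u$ be bounded in $L^p$, and flat if $p=1$. Then
$$\sum_{L\in\mathfrak L}N_L(u)^p\le\lim\|u\|_p^p.$$
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) By Lemma \ref{LemmaChart} we may assume that $\varphi_j=\sum_Ic_{j,I}1_I$, for finitely many disjoint cubes $I$. Consider the map $c\mapsto\sum_jc_jM_{b_j}\Theta_L1_I$ on $\mathbb C^N$. Its norm from $\ell^1$ to $L^\infty$ is at most $1$. Its norm from $\ell^2$ to $L^2$ tends to $|I|^{1/2}$, by the orthogonality in (\ref{eqHL}). By the Riesz-Thorin theorem, the limit of its norm from $\ell^{q'}$ to $L^q$ is at most $|I|^{1/q}$. The functions $\Theta_L1_I$ have disjoint supports. So the left-hand side is at most $\|(\sum_j|\varphi_j|^{q'})^{1/q'}\|_q$, and Minkowski's inequality gives the claim.

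(2) Fix $R$ and finitely many pairs $(L,a)$. The cells $a+P_L(R)$ have null pairwise intersections, so they contain disjoint sets $Q_{L,a}$ with null complements in them. A null set does not contribute to the limit of the pairing of $u$ with a uniformly bounded sequence. We test $u$ against finite sums $\sum_bM_bT_a\Theta_L\varphi_b$, with step functions $\varphi_b$ supported in $B_R$. H\"older's inequality and part (1) with $q=p'$ yield
$$\Big(\sum_b\|u_{L,a,b}\|_{L^p(B_R)}^{p'}\Big)^{1/p'}\le\lim\|u\|_{L^p(Q_{L,a})}.$$
We raise this to the power $p$, sum over $(L,a)$, and let $R\to\infty$.
\end{proof}

\begin{Proposition}\label{PropositionFlat}
If $1<p<2$ and $u,v$ are flat, then
$$|(\F u,v)|\le\sum_{L\in\mathfrak L}C_p^{d+\rk L}N_L(u)N_{L^*}(v).$$
\end{Proposition}

\begin{proof}
By Theorem \ref{TheoremStructure}, we may replace $u$ in the pairing by its projection onto $\bK$. From (\ref{eqHL}) and (\ref{eqFourierPacket}) we get
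$$|(\F u,v)|\le\sum_{L,a,b}\big|(\widehat{u_{L,a,b}},v_{L^*,b,-a})\big|.$$
Fix $L$, and put $\alpha_{ab}=\|u_{L,a,b}\|_p$ and $\beta_{ab}=\|v_{L^*,b,-a}\|_p$. By Theorem \ref{TheoremBeckner} in dimension $d+\rk L$, each term is at most $C_p^{d+\rk L}\alpha_{ab}\beta_{ab}$. By the inequalities of H\"older and Minkowski,
\begin{align*}
\sum_{a,b}\alpha_{ab}\beta_{ab}&\le N_L(u)\Big(\sum_a\Big(\sum_b\beta_{ab}^p\Big)^{p'/p}\Big)^{1/p'}\\
&\le N_L(u)\Big(\sum_b\Big(\sum_a\beta_{ab}^{p'}\Big)^{p/p'}\Big)^{1/p}=N_L(u)N_{L^*}(v).\qedhere
\end{align*}
\end{proof}

\begin{Corollary}\label{CorollaryRank}
Equivalent charts have the same rank.
\end{Corollary}

\begin{proof}
Let $L\sim L'$, and choose $L'$ as the representative of the class. Take $u=\Theta_L\varphi$ and $v=\Theta_{L^*}\psi$, with step functions $\varphi,\psi$. Since $u\in\bH_{L'}$, Proposition \ref{PropositionFlat} and Lemma \ref{LemmaBessel} give $|(\widehat\varphi,\psi)|\le C_p^{d+\rk L'}\|\varphi\|_p\|\psi\|_p$. The best constant in this inequality is $C_p^{d+\rk L}$. Hence $\rk L\ge\rk L'$, and we conclude by symmetry.
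\end{proof}

\subsection{Proof of Theorem \ref{TheoremInverseHY}}

Suppose that there is no such $\delta$. Then there is a sequence $f$, with $\|f\|_p=1$, which satisfies (\ref{eqHypothesisHY}) and
\begin{equation}\label{eqNoCorrelation}
|(f_n,G)|\le\tfrac1n\|G\|_{p'}\quad\text{for all Gaussian combs $G$ of rank at most $k$}.
\end{equation}
Choose $h$ with $\|h\|_p=1$ and $(\widehat f,h)=\|\widehat f\|_{p'}$.

We first reduce to flat sequences. Let $f^*$ be the decreasing rearrangement of $|f|$. Split $f=\sum_{i\in\Z}f^i$ into pieces with disjoint supports, where $f^i$ lives on a set of measure $2^i$ and $|f^i|\le f^*(2^i)$. The numbers $\alpha_i=2^{i/p}f^*(2^i)$ satisfy
\begin{equation}\label{eqDyadic}
\sum_i\alpha_i^p\le2,\qquad\|f^i\|_r\le2^{i(1/r-1/p)}\alpha_i\quad(1\le r\le\infty).
\end{equation}
Define $h^j$ and $\beta_j$ likewise. Since $|(\widehat{f^i},h^j)|\le\|f^i\|_r\|h^j\|_r$ for $r=1$ and $r=2$, there is $c>0$ such that
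\begin{equation}\label{eqOffDiagonal}
|(\widehat{f^i},h^j)|\le2^{-c|i+j|}\alpha_i\beta_j.
\end{equation}

Fix $\eta>0$. The $\ell^{p'}$ norm of the $\alpha_i$ which do not exceed $\eta$ is $O(\eta^{2-p})$. So the sum of (\ref{eqOffDiagonal}) over the pairs with $\alpha_i\le\eta$ or $|i+j|>M$ is $O(\eta^{2-p}+2^{-cM})$. At most $2\eta^{-p}$ indices satisfy $\alpha_i>\eta$. They stay within bounded distance of finitely many sequences of integers $i_1,\dots,i_N$, whose mutual distances tend to infinity. Put
$$u^{\nu,M}=\sum_{|i-i_\nu|\le M}f^i,\qquad v^{\nu,M}=\sum_{|j+i_\nu|\le2M}h^j.$$
For large $M$ we obtain
\begin{equation}\label{eqClusters}
\lim(\widehat f,h)\le\sum_{\nu=1}^N\lim\big|(\widehat{u^{\nu,M}},v^{\nu,M})\big|+O(\eta^{2-p}+2^{-cM}).
\end{equation}

Fix $\nu$ and drop it from the notation. The dilation $f\mapsto t^{d/p}f(t\,\cdot)$, $h\mapsto t^{-d/p}h(\cdot/t)$ preserves the norms, the pairings and (\ref{eqNoCorrelation}). We apply it with $t^d=2^{i_\nu}$, after which $u^M$ and $v^M$ are flat.

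Let $L$ be a chart of rank at most $k$. By (\ref{eqNoCorrelation}) and (\ref{eqTranslation}), each profile $f_{L,a,b}$ annihilates all translates of $\gamma$, and so it vanishes. Now use (\ref{eqDyadic}), with $r=1$ for the pieces of small support and $r=\infty$ for those of large support. It shows that $\lim(f-u^{M'},\Phi)\to0$ as $M'\to\infty$, for every sequence $\Phi$ bounded in $L^1\cap L^\infty$. Hence the profiles of $u^M$ with respect to $L$ are the weak limits, as $M'\to\infty$, of those of $u^M-u^{M'}$. By Fatou's lemma and Lemma \ref{LemmaBessel},
$$\sum_{\rk L\le k}N_L(u^M)^p\le\sup_{M'>M}\big(\lim\|u^{M'}\|_p^p-\lim\|u^M\|_p^p\big).$$
The right-hand side tends to zero as $M\to\infty$, because $\lim\|u^M\|_p^p$ is nondecreasing in $M$ and bounded.

All the other charts have rank at least $k+1$. The charts $L^*$, $L\in\mathfrak L$, also form a set of representatives. So Proposition \ref{PropositionFlat}, Lemma \ref{LemmaBessel} and the inequality $\sum x_jy_j\le\|x\|_{\ell^p}\|y\|_{\ell^p}$ give
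$$|(\F u^M,v^M)|\le C_p^{d+k+1}\lim\|u^M\|_p\|v^M\|_p+o(1)\qquad(M\to\infty).$$
We insert this in (\ref{eqClusters}). Before dilation, the $u^{\nu,M}$ are disjoint pieces of $f$ and the $v^{\nu,M}$ are disjoint pieces of $h$. Thus $\sum_\nu\|u^{\nu,M}\|_p\|v^{\nu,M}\|_p\le1$. Letting $M\to\infty$ and then $\eta\to0$, we find $\lim\|\widehat f\|_{p'}\le C_p^{d+k+1}$. This contradicts (\ref{eqHypothesisHY}). \qed

\section{An inverse theorem for Lieb's uncertainty principle}

For $z=(x,\omega)\in\R^{2d}$, let $\rho(z)=e(-x\cdot\omega/2)M_\omega T_x$, $Jz=(\omega,-x)$ and $\sigma(z,z')=Jz\cdot z'$. Then $A(f,g)(z)=(f,\rho(z)g)$. We shall use the following identities, see \cite{Folland,Grochenig}:
\begin{gather}
(A(f,g),A(f',g'))=(f,f')\overline{(g,g')},\label{eqMoyal}\\
A(\rho(w)\rho(y)f,\rho(y)g)=M_{Jw/2}T_wM_{Jy}A(f,g),\label{eqCovariance}\\
\F\big(|A(f,g)|^2\big)(-Jy)=\overline{A(f,f)(y)}\,A(g,g)(y).\label{eqSelfDual}
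\end{gather}
For each symplectic matrix $S\in Sp(2D,\R)$ there is a metaplectic operator $\mu(S)$, which is unitary on $L^2(\R^D)$, preserves $\mathcal S$, and satisfies
$$A(\mu(S)\varphi,\mu(S)\psi)=A(\varphi,\psi)\circ S.$$
Up to constants, the functions $\mu(S)\gamma$ are all the Gaussians $e^{-\pi u\cdot Zu}$, with $Z$ complex symmetric and $\operatorname{Re}Z>0$. We identify $\R^{2D}$ with $\R^{2d}\times\R^{2k}$, so that the notation of Section 2 applies to $S$, with $2d$ and $2k$ in place of $d$ and $k$.

\begin{Definition}
A symplectic comb of rank $k$ on $\R^d$ is a function $G=\rho(z)\Theta(\mu(S)\gamma)$, where $z\in\R^{2d}$ and $S\in Sp(2d+2k,\R)$ satisfies
\begin{equation}\label{eqSeparated}
\sum_{\lambda\in\Z^{2k}\setminus\{0\}}e^{-\pi|S(0,\lambda)|^2/2}\le\frac12.
\end{equation}
\end{Definition}

\begin{Theorem}\label{TheoremInverseLieb}
Let $d\ge1$, $k\ge0$, $1\le p<\infty$, $p\ne2$ and $\varepsilon>0$. There is $\delta>0$ with the following property. Suppose that $f,g$ are unit vectors in $L^2(\R^d)$ and that
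\begin{align*}
\int_{\R^{2d}}|A(f,g)|^p&\ge(2/p)^{d+k+1}+\varepsilon\quad\text{if }p>2,\\
\int_{\R^{2d}}|A(f,g)|^p&\le(2/p)^{d+k+1}-\varepsilon\quad\text{if }p<2.
\end{align*}
Then $|(f,G)|\ge\delta\|G\|_2$ for some symplectic comb $G$ of rank at most $k$. The threshold $(2/p)^{d+k+1}$ is sharp in both cases.
\end{Theorem}

By symmetry, the window $g$ also correlates with such a comb. Lieb \cite{Lieb} deduced from (\ref{eqLieb}) that the entropy
$$\mathcal E(f,g)=-\int_{\R^{2d}}|A(f,g)|^2\log|A(f,g)|^2$$
of two unit vectors is at least $d$. For the entropy, the thresholds are the subsequent integers.

\begin{Corollary}\label{CorollaryEntropy}
The conclusion of Theorem \ref{TheoremInverseLieb} holds, with $\delta=\delta(d,k,\varepsilon)$, if $\mathcal E(f,g)\le d+k+1-\varepsilon$. The threshold $d+k+1$ is sharp.
\end{Corollary}

\begin{proof}
Jensen's inequality gives $\int|A(f,g)|^p\ge\exp\big((1-p/2)\mathcal E(f,g)\big)$. For $p>2$ close to $2$, the right-hand side exceeds $(2/p)^{d+k+1}$ by an amount depending only on $d,k,p,\varepsilon$. Sharpness is shown in Section \ref{SectionSharp}.
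\end{proof}

\subsection{Symplectic charts}

A \emph{symplectic chart} of order $k$ is a sequence $S$ in $Sp(2d+2k,\R)$ with $\lim s(S)=\infty$. Since $S^*=JSJ^{-1}$, it is a chart of rank $2k$ on $\R^{2d}$, and $\bG_{S^*}=J\bG_S$. In this section charts, cells and the spaces $\bG$, $\bT$, $\bX_L$, $\bH_L$, $\bK$ refer to $\R^{2d}$.

Put $W_S\varphi=\Theta(\mu(S)\varphi)$. For $\varphi,\psi\in\mathcal S(\R^D)$, the function $A(\Theta\varphi,\Theta\psi)$ is a double sum over $m,m'\in\Z^k$. We fix $l=m-m'$ and apply Poisson summation in $m'$. This gives
\begin{equation}\label{eqTheta}
A(W_S\varphi,W_S\psi)(z)=\sum_{\lambda=(l,l')\in\Z^{2k}}(-1)^{l\cdot l'}A(\varphi,\psi)(S(z,\lambda)).
\end{equation}

Let $S$ be a symplectic chart. For $z\in\bG$, the limit of (\ref{eqTheta}) is zero if $z\notin\bG_S$. If $S(z,\lambda)\to u$ for some sequence $\lambda$, the limit is $\pm(\varphi,\rho(u)\psi)$. Hence $W_S$ extends to an isometry $L^2(\R^D)\to\bH(\R^d)$, and $\rho(z)W_S=\pm W_S\rho(u)$ for $z\in\bG_S$. Moreover, the sum
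$$\bR_S=\bigoplus_{y\in\bG/\bG_S}\rho(y)W_S\big(L^2(\R^D)\big)$$
is orthogonal. It is the closed span of the sequences of symplectic combs $\rho(z)W_S\gamma$, with $z\in\bG$.

Let $\chi(z)=\pm1$ be the sign in (\ref{eqTheta}) which belongs to a $\lambda$ minimizing $|S(z,\lambda)|$. All the other terms have $|S(z,\lambda)|\ge s(S)/2$. By Lemma \ref{LemmaUniform},
\begin{equation}\label{eqSign}
\lim\|A(W_S\varphi,W_S\psi)-\chi\,\Theta_SA(\varphi,\psi)\|_r=0\qquad(1\le r\le\infty).
\end{equation}

Now let $f,g\in\bR_S$. Write $g=\sum_y\rho(y)W_S\psi_y$, and write the component of $f$ in the coset $y+w$ as $\rho(w)\rho(y)W_S\varphi_{w,y}$. By (\ref{eqMoyal}), (\ref{eqCovariance}) and (\ref{eqSign}) we have, in $\bH(\R^{2d})$,
\begin{equation}\label{eqExpansion}
A(f,g)=\sum_{w\in\bG/\bG_S}M_{Jw/2}T_w\Big[\chi\sum_{y\in\bG/\bG_S}M_{Jy}U_SA(\varphi_{w,y},\psi_y)\Big].
\end{equation}
In particular $A(f,g)\in\bX_S$. Since $|(f,f')|^2=(A(f,f),A(f',f'))$, the spaces $\bR_S$ of inequivalent symplectic charts are orthogonal.

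We say that $V\in\bH(\R^{2d})$ \emph{vanishes on} a chart $L$ if $1_QV=0$ for all its cells $Q$. For a function $u$ on $\R^{2d}$, let $\Op(u)=\int u(z)\rho(z)dz$. Then $(f,\Op(u)g)=(A(f,g),u)$, and so $\|\Op(u)\|\le\|u\|_2$.

\begin{Lemma}\label{LemmaVanishing}
Let $f,g\in\bH(\R^d)$.
\begin{enumerate}
\item If $A(f,f)$ vanishes on a chart $L$, then so do $A(f,g)$ and $A(g,f)$.
\item If $S$ is a symplectic chart and $f\perp\bR_S$, then $A(f,f)$ vanishes on $S$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $Q=a+P_L(R)$ and $u=1_QA(f,g)$, a flat sequence. We have $\|u\|_2^2=(\Op(u)^*f,g)$ and
$$\|\Op(u)^*f\|_2^2\le\|u\|_1\|u\|_\infty\int_{P_L(2R)}|A(f,f)|.$$
Since $|A(g,f)(z)|=|A(f,g)(-z)|$, this proves (1). With $g=f$, it also shows that in (2) it is enough to consider the cells $P_S(R)$.

If $f\perp\bR_S$, then $\lim\|A(f,W_S\gamma)\|_\infty=0$. By (\ref{eqSelfDual}) and (\ref{eqMoyal}),
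$$\lim\int|A(f,f)|^2|A(W_S\gamma,W_S\gamma)|^2=\lim\|A(f,W_S\gamma)\|_4^4=0.$$
By (\ref{eqSign}), $|A(W_S\gamma,W_S\gamma)|$ is bounded below on each $P_S(R)$, and (2) follows.
\end{proof}

\begin{Proposition}\label{PropositionSymplectic}
Let $f,g\in\bH(\R^d)$. If $A(f,g)$ does not vanish on a chart $L$, then $L$ is equivalent to a symplectic chart.
\end{Proposition}

\begin{proof}
We first show that $L$ is equivalent to the chart $L^\sigma(z,m)=L^*(Jz,m)$. Let $Q$ be a cell of $L$ with $u=1_QA(f,g)\ne0$, and let $h=\Op(u)g$. Then $(f,h)=\|u\|^2>0$, and hence $(A(h,g),u)=\|h\|^2>0$. By Lemma \ref{LemmaVanishing}, $A(h,h)$ does not vanish on $L$.

Let $v$ be flat and supported in a cell $Q'$ of a chart which is not equivalent to $L$. Then $\lim\|1_{Q'}*1_Q\|_\infty=0$, since $z-Q$ is a cell of $L$ for every $z\in\bG$. The same convolution is bounded in $L^1$. Therefore
$$\lim\|\Op(v)\Op(u)\|\le\lim\big\||v|*|u|\big\|_2=0,$$
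and so $(A(h,h),v)=(h,\Op(v)h)=0$. Thus $F=|A(h,h)|^2$ is nonzero, and vanishes on all charts which are not equivalent to $L$.

The sequence $F$ is bounded in $L^1\cap L^\infty$, so it belongs to $\bT$. By (\ref{eqSelfDual}), $F=\widehat F\circ J$. Theorem \ref{TheoremStructure} gives $F\in\bK$, and hence $F\in\bH_L$. Then $\widehat F\in\bX_{L^*}$, that is, $F\in\bX_{L^\sigma}$. It follows that $L\sim L^\sigma$.

Next we turn this equivalence into an integer bilinear form. Let $r$ be the rank of $L$. Choose $\widetilde L\in GL(2d+2r,\R)$ with
$$|\widetilde L(z,m,m')|^2=|L(z,m)|^2+|L^\sigma(z,m')|^2.$$
Then $\lim s(\widetilde L)=\infty$ and
$$P_{\widetilde L}(R)\subset P_L(R)\cap P_{L^\sigma}(R)\subset P_{\widetilde L}(2R).$$
For large $R$ the middle set is not null, because it contains $X-X$ for a non-null intersection $X$ of two cells. Lemma \ref{LemmaReduction} provides a chart $\Lambda$ and integer matrices $E,E'$ such that
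\begin{equation}\label{eqCommon}
|\Lambda(z,m)|\asymp|L(z,Em)|+|L^\sigma(z,E'm)|.
\end{equation}
We have $\Lambda\sim L$. So $\Lambda$ has rank $r$ by Corollary \ref{CorollaryRank}, and $E,E'$ are square matrices. Comparing volumes in (\ref{eqCommon}), we see that their determinants are bounded.

These determinants are also nonzero. Indeed, if $E$ were singular, the points $L(z,Em)$ would lie in a hyperplane, whose unit normal converges along the ultrafilter. Then $1_{P_\Lambda(1)}\le\Theta_L1_Y$, where $Y$ is the intersection of a fixed ball with an arbitrarily thin slab. This contradicts Lemma \ref{LemmaChart}. The same argument applies to $E'$.

The bilinear form
$$L^\sigma(z,E'm)\cdot L(z',Em')=\sigma(z,z')+m\cdot\Omega m',\qquad\Omega=E'^TE,$$
is $O(|\Lambda(z,m)|\,|\Lambda(z',m')|)$ for all real arguments. Hence so is its symmetrization $m\cdot(\Omega+\Omega^T)m'$. For $(z',m')\in\R^{2d}\times\Z^r$ with $|\Lambda(z',m')|\le1$, this says that
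$$|\Lambda^*(0,(\Omega+\Omega^T)m')|\lesssim1.$$
Since $s(\Lambda^*)\to\infty$, the integer vector $(\Omega+\Omega^T)m'$ is zero. By Lemma \ref{LemmaChart}, such points $(z',m')$ span $\R^{2d+r}$. So $\Omega$ is antisymmetric, with $1\le|\det\Omega|\lesssim1$. In particular $r=2k$ is even.

By the normal form of integer antisymmetric matrices, $m\cdot\Omega m'=\sigma(Nm,Nm')$ for an integer matrix $N$ with $1\le|\det N|\lesssim1$. Let $K(z,\lambda)=\Lambda(z,N^{-1}\lambda)$. The antisymmetric form $\sigma(K^{-1}\cdot,K^{-1}\cdot)$ on $\R^{2d+2k}$ is bounded and has determinant $\asymp1$. Hence it equals $\sigma(B\,\cdot,B\,\cdot)$, with $B$ and $B^{-1}$ bounded. The matrix $S=BK$ is symplectic, and $s(S)\gtrsim s(\Lambda)/|\det N|\to\infty$. Finally, $P_\Lambda(1)\subset P_S(R)$ for some $R$, so that $S\sim\Lambda\sim L$.
\end{proof}

\subsection{Proof of Theorem \ref{TheoremInverseLieb}}

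Suppose that there is no such $\delta$. Then there are sequences $f,g$ of unit vectors which satisfy the hypothesis, and such that $f\perp\bR_S$ for every symplectic chart $S$ of order at most $k$. Let $V=A(f,g)$.

Choose one symplectic chart $S$ in each class which contains one. Let $k_S$ be its order, and let $f_S,g_S$ be the projections of $f,g$ onto $\bR_S$. The numbers $\theta_S=\|f_S\|^2\|g_S\|^2$ satisfy
\begin{equation}\label{eqWeights}
\sum_S\theta_S\le1,\qquad\theta_S=0\ \text{ if }k_S\le k.
\end{equation}
By Lemma \ref{LemmaVanishing}, $V-A(f_S,g_S)$ vanishes on $S$. By Proposition \ref{PropositionSymplectic}, $V$ vanishes on the charts of all the remaining classes.

By (\ref{eqMoyal}) and (\ref{eqSelfDual}), both $|V|^2$ and its Fourier transform are bounded in $L^1\cap L^\infty$. So $|V|^2\in\bK$, by Theorem \ref{TheoremStructure}. Hence for each $\eta>0$ there is a finite union $Y$ of cells of the charts $S$ such that
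\begin{equation}\label{eqTight}
\lim\int_{\R^{2d}\setminus Y}|V|^4\le\eta.
\end{equation}

We expand $A(f_S,g_S)$ as in (\ref{eqExpansion}), and let $x_w$ be the family of numbers $\|\varphi_{w,y}\|_2\|\psi_y\|_2$, indexed by $y$. Then $\|x_w\|_{\ell^1}\le1$ by the Cauchy-Schwarz inequality, and $\sum_w\|x_w\|_{\ell^2}^2=\theta_S$. H\"older's inequality gives
\begin{equation}\label{eqHolder}
\begin{aligned}
\|x_w\|_{\ell^{p'}}^p&\le\|x_w\|_{\ell^1}^{p-2}\|x_w\|_{\ell^2}^2\le\|x_w\|_{\ell^2}^2&&(p>2),\\
\|x_w\|_{\ell^2}^2&\le\|x_w\|_{\ell^1}^{2-p}\|x_w\|_{\ell^{p'}}^p\le\|x_w\|_{\ell^{p'}}^p&&(p<2).
\end{aligned}
\end{equation}
Observe that in (\ref{eqExpansion}) the modulations $Jy$ are distinct modulo $\bG_{S^*}$, and that the terms with different $w$ are carried by disjoint cells.

Let $p>2$. We claim that
\begin{equation}\label{eqUpper}
\lim\int|A(f_S,g_S)|^p\le(2/p)^{d+k_S}\theta_S.
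\end{equation}
Since $A$ is bounded from $L^2\times L^2$ to $L^p$, we may assume that $f_S$ and $g_S$ have finitely many components, all of them Schwartz functions. By Lemma \ref{LemmaBessel}(1) and Theorem \ref{TheoremLieb} in dimension $d+k_S$, the left-hand side is at most
$$\sum_w\Big(\sum_y\|A(\varphi_{w,y},\psi_y)\|_p^{p'}\Big)^{p/p'}\le(2/p)^{d+k_S}\sum_w\|x_w\|_{\ell^{p'}}^p.$$
Now (\ref{eqUpper}) follows from (\ref{eqHolder}). As $V$ is bounded in $L^2\cap L^\infty$, (\ref{eqTight}) shows that the integral of $|V|^p$ outside $Y$ tends to zero with $\eta$. By (\ref{eqWeights}),
$$\lim\int|V|^p\le\sum_S(2/p)^{d+k_S}\theta_S\le(2/p)^{d+k+1},$$
contrary to the hypothesis.

Let $1\le p<2$. By hypothesis $V$ is bounded in $L^p$. So, by (\ref{eqTight}), the integral of $|V|^2$ outside $Y$ tends to zero with $\eta$. Since $\|V\|_2=1$, it follows that $\sum_S\theta_S=1$. Fix $S$, $w$ and $R$, and consider the flat sequence
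$$u=1_{P_S(R)}\,\chi\,T_{-w}M_{-Jw/2}V.$$
By (\ref{eqExpansion}), its profiles are $u_{S,0,Jy}=1_{B_R}A(\varphi_{w,y},\psi_y)$. Lemma \ref{LemmaBessel}(2) gives
$$\lim\int_{w+P_S(R)}|V|^p\ge\Big(\sum_y\|A(\varphi_{w,y},\psi_y)\|_{L^p(B_R)}^{p'}\Big)^{p/p'}.$$
These cells have null pairwise intersections, and $|V|\le1$. We sum over $S$ and $w$, let $R\to\infty$, and use Theorem \ref{TheoremLieb}, (\ref{eqHolder}) and (\ref{eqWeights}). The result is
$$\lim\int|V|^p\ge\sum_S(2/p)^{d+k_S}\theta_S\ge(2/p)^{d+k+1},$$
again a contradiction. Sharpness is proved in the next section. \qed

\section{Sharpness of the thresholds}\label{SectionSharp}

A single sequence shows that the thresholds in Theorems \ref{TheoremInverseHY} and \ref{TheoremInverseLieb} and in Corollary \ref{CorollaryEntropy} are optimal.

\begin{Example}\label{ExampleSharp}
Let $D=d+k+1$. For $x\in\R^d$, $m\in\R^{k+1}$ and $n\ge2$, put
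$$L_n(x,m)=\Big(n^{(k+1)/d}\Big(x-\sum_{i=1}^{k+1}n^{3i}m_ie_1\Big),\frac mn\Big).$$
Then $\det L_n=1$ and $L_n^*(0,\mu)=(0,n\mu)$. If $m\ne0$ is an integer vector with all $|m_i|\le n^2$, then $\sum_in^{3i}m_i$ is a nonzero multiple of $n^3$. Otherwise $|m/n|>n$. Hence $s(L_n)\ge n$, and $L$ is a chart of rank $k+1$.

Let $f=\Theta_L\gamma$. By (\ref{eqPoisson}) and Lemma \ref{LemmaChart},
$$\lim\frac{\|\widehat f\|_{p'}}{\|f\|_p}=C_p^{d+k+1}\qquad(1<p<2).$$
The matrices $S(u,v)=(Lu,L^*v)$ form a symplectic chart of order $k+1$, and $f=W_S\gamma$. By (\ref{eqSign}) and Lemma \ref{LemmaChart},
$$\lim\|f\|_2^{-2p}\int|A(f,f)|^p=(2/p)^{d+k+1}\qquad(1\le p<\infty).$$
If we let $p\uparrow2$ in the Jensen inequality used for Corollary \ref{CorollaryEntropy}, we see that the limit of the entropies of the normalized sequence is at most $d+k+1$. It remains to check that $f$ is asymptotically orthogonal to every sequence $G$ of combs of rank at most $k$.

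Let $G(x)=t^{d/p'}(M_bT_a\Theta_{L'}\gamma)(tx)$ be a sequence of Gaussian combs of rank at most $k$, normalized so that $\|G\|_{p'}\asymp1$. By Lemma \ref{LemmaUniform},
$$|(f,G)|\lesssim\min(\|G\|_\infty,\|G\|_1)\lesssim\min(t^{d/p'},t^{-d/p}),$$
so we may assume that $t\asymp1$. The sets $t^{-1}P_{L'}(R)$ have bounded measure, and they are of the form considered in Lemma \ref{LemmaReduction}. Thus they are null, or they are covered by finitely many cells of a chart of rank at most $k$. By Corollary \ref{CorollaryRank}, their translates meet $P_L(R)$ in null sets. Lemma \ref{LemmaUniform} now gives $\lim|(f,G)|\lesssim1/R$ for every $R$, so the limit is zero.

Finally, let $G$ be a sequence of symplectic combs of rank at most $k$, with matrices $S'$. By (\ref{eqSeparated}) and (\ref{eqTheta}),
$$\|G\|_2\asymp1,\qquad s(S')=s(S'^*)\gtrsim1,\qquad|A(G,G)|\lesssim\Theta_{S'}(\gamma^{1/2}).$$
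The chart $S$ has rank $2k+2$ on $\R^{2d}$. So the argument of the preceding paragraph, applied on $\R^{2d}$, gives
$$\lim|(f,G)|^2=\lim\,(A(f,f),A(G,G))=0.$$
\end{Example}

\end{document}
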